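\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\zb}{{\bar z}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\indw}{Ind_w}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title[The genus bound for the index of CMC surfaces]
{A short proof of the genus bound for the index of compact constant mean
curvature surfaces in $\mathbb R^3$ and $\mathbb S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cavalcante and de Oliveira proved that a compact constant mean curvature
surface of genus $g$ has weak index at least $g/3$ in $\R^3$ and at least
$g/4$ in $\Sph^3$. We derive both bounds from a single differentiation of the
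vector field dual to a holomorphic $1$-form. The proof uses no Bochner formula,
no Gauss or Codazzi equation and no spectral theory. The same differentiation
gives their comparison between the Jacobi and Hodge spectra.
\end{abstract}

\maketitle

\section{Introduction}

A closed surface $M$ in a Riemannian three-manifold has \emph{constant mean
curvature} (CMC) when its area is stationary under deformations that keep the
enclosed volume fixed. Its \emph{weak index} $\indw(M)$ counts the independent
deformations of this kind that lower the area to second order. In a simply
connected space form the weak index vanishes only for round spheres, by work of
Barbosa, do Carmo and Eschenburg \cite{BdCE}. It is then natural to ask how the
index grows with the genus $g$.

For minimal surfaces, Ros \cite{R1} obtained linear lower bounds in $\R^3$ and
its quotients by testing the second variation on the coordinates of harmonic
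vector fields. Savo \cite{Sa} treated minimal hypersurfaces of spheres, and
Ambrozio, Carlotto and Sharp \cite{ACS} a large class of ambient manifolds.
Recently Carlotto \cite{Car} proved that the Morse index of a closed orientable
minimal surface of genus $g\ge2$ in $\Sph^3$ is at least $5+2g/3$. By a
different method, Caniato \cite{Can} proved $g\le 8\ind(M)$ for closed
orientable two-sided minimal surfaces in positive Ricci curvature.

For CMC surfaces, test functions built from harmonic forms appear in the work
of Palmer \cite{Pa}, Ros \cite{R2}, and Torralbo and Urbano \cite{TU}. With
them, Cavalcante and de Oliveira \cite{CO} proved that $\indw(M)\ge g/3$ in
$\R^3$ and $\indw(M)\ge g/4$ in $\Sph^3$. They compute the Laplacian of each
coordinate of a harmonic field $\xi$, using the Bochner formula and the
equations of Gauss and Codazzi. A term with no sign remains, and they deal with
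it by adding the corresponding formula for $\star\xi$. The shortest previous
proof known to us is that of Aiex and Hong \cite{AH}, which applies in more
general ambient spaces. It avoids the Codazzi equation, but it still brings in
the curvature of $M$ through the Bochner formula, eliminates it through the
Gauss equation, and then adds the formulas for $\xi$ and $\star\xi$.

The aim of this note is to prove the bound without any of these steps. If $W$
is the vector field dual to a holomorphic $1$-form, then
$\partial W/\partial\zb$ is normal to $M$ and is read off directly from the
second fundamental form. By Stokes' theorem, this one derivative determines the
Dirichlet energy of $W$. Thus the intrinsic curvature of $M$ never appears, no
test function is differentiated twice, and no term is left to cancel. The two
ambient spaces are handled together.

The test functions are those of \cite{R1,CO}, written in complex form, and
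counting linear conditions on them is the method of \cite{R1}. Expressing a
second variation through $\bar\partial$ and testing it on holomorphic sections
is a classical idea for harmonic maps and minimal surfaces; see Siu and Yau
\cite{SY}, Micallef \cite{Mi}, and Micallef and Moore \cite{MM}. Our
contribution is to evaluate the scalar CMC index form in this way.

Section \ref{results} contains the statements and Section \ref{prelim} the
notation, together with two elementary formulas. The test functions are studied
in Section \ref{test}, and the theorems are deduced in Section \ref{proofs}.

\section{Results}\label{results}

Write $\bar M^3_0=\R^3$, and let $\bar M^3_1=\Sph^3$ be the unit sphere of
$\R^4$. As in \cite{CO}, surfaces are connected, two-sided and without
boundary. In particular they are orientable. The main theorem is the following.

\begin{theorem}[Cavalcante--de Oliveira \cite{CO}]\label{ind}
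If $c\in\{0,1\}$ and $M$ is a compact CMC surface of genus $g$ immersed in
$\bar M^3_c$, then
\[
\indw(M)\ge\frac{g}{3+c}.
\]
\end{theorem}

The argument also yields the second theorem of \cite{CO}. Let
$\lambda^J_1\le\lambda^J_2\le\cdots$ be the eigenvalues of the Jacobi operator
on $C^\infty(M)$, and let $\lambda^\Delta_1\le\lambda^\Delta_2\le\cdots$ be
those of the Hodge Laplacian on real $1$-forms, both listed with multiplicity.

\begin{theorem}[Cavalcante--de Oliveira \cite{CO}]\label{esp}
Let $M$ be as in Theorem \ref{ind}, with mean curvature $H$. If $\alpha$ and
$m$ are positive integers and $m>2(3+c)(\alpha-1)$, then
\[
\lambda^J_\alpha\le\lambda^\Delta_m-2(c+H^2).
\]
\end{theorem}

\begin{remark}
Besides calculus, the proof of Theorem \ref{ind} uses two textbook facts. An
oriented Riemannian surface has conformal coordinates, which make it a Riemann
surface. The holomorphic $1$-forms on a compact Riemann surface of genus $g$
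form a complex vector space of dimension $g$ (see \cite[Section III.2]{FK}).
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{The weak index}

Put $n=3+c$ and let $\psi:M\to\bar M^3_c\subset\R^n$ be the immersion. Let $N$
be its unit normal in $\bar M^3_c$, $A$ its shape operator, and
$H=\frac12\trace A$. We have $c+H^2>0$: when $c=0$, the mean curvature is
nonzero at a point where $|\psi|$ is largest.

The second variation of area is the form
\[
Q(u,v)=\int_M\langle\nabla u,\nabla\bar v\rangle-(\|A\|^2+2c)\,u\bar v\;dM,
\]
and the Jacobi operator $J$ is the associated self-adjoint operator. We allow
complex functions, with $\langle\cdot,\cdot\rangle$ extended complex bilinearly
and $|X|^2=\langle X,\bar X\rangle$. Then
$Q(u,u)=Q(\operatorname{Re}u,\operatorname{Re}u)
+Q(\operatorname{Im}u,\operatorname{Im}u)$.
Let $\mathcal F$ be the space of real smooth functions on $M$ with integral
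zero. By definition, $\indw(M)$ is the largest dimension of a subspace of
$\mathcal F$ on which $Q$ is negative definite.

\subsection{Conformal coordinates}

In a positively oriented conformal coordinate $z=s+it$ the metric is
$\rho\,|dz|^2$, so that
\[
dM=\rho\,ds\wedge dt,\qquad
\langle\psi_\zb,\psi_\zb\rangle=0,\qquad
\langle\psi_z,\psi_\zb\rangle=\rho/2 .
\]
We recall two standard formulas, with their proofs.

First, a smooth function $u:M\to\C$ satisfies
$|\nabla u|^2dM=2(|u_z|^2+|u_\zb|^2)\,ds\wedge dt$ and
$i\,du\wedge d\bar u=2(|u_z|^2-|u_\zb|^2)\,ds\wedge dt$. The latter form is
exact, so subtracting and integrating gives
\begin{equation}\label{stokes}
\int_M|\nabla u|^2\,dM=\int_M4\rho^{-1}|u_\zb|^2\,dM.
\end{equation}

Second, with $q=\langle\psi_{\zb\zb},N\rangle$ the conjugate of the Hopf
coefficient,
\begin{equation}\label{hopf}
(\rho^{-1}\psi_\zb)_\zb=\rho^{-1}qN,
\qquad 8|q|^2=\rho^2(\|A\|^2-2H^2).
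\end{equation}
Indeed, differentiating the two inner products above gives
$\langle\psi_{\zb\zb},\psi_\zb\rangle=\langle\psi_{z\zb},\psi_\zb\rangle=0$,
and then $\langle\psi_{\zb\zb},\psi_z\rangle=\rho_\zb/2$. When $c=1$ we also
have $\langle\psi_{\zb\zb},\psi\rangle=-\langle\psi_\zb,\psi_\zb\rangle=0$. So
in both cases $\psi_{\zb\zb}=\rho^{-1}\rho_\zb\,\psi_\zb+qN$, which is the
first identity. The second follows from
$q=\frac{\rho}{4}(a_{11}-a_{22}+2ia_{12})$, where $(a_{k\ell})$ is the matrix
of $A$ in the orthonormal frame $\rho^{-1/2}\psi_s$, $\rho^{-1/2}\psi_t$.

\section{Test functions based on holomorphic $1$-forms}\label{test}

Given a $1$-form $\omega=f\,dz$ of type $(1,0)$ on $M$, define
$W=(w_1,\dots,w_n):M\to\C^n$ by
\[
W\,dM=i\,\omega\wedge d\psi .
\]
In a conformal coordinate,
\[
W=2f\rho^{-1}\psi_\zb,\qquad |W|^2=2\rho^{-1}|f|^2 .
\]
This is the vector field dual to $\omega$, and it depends complex linearly on
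$\omega$.

\begin{lemma}\label{energy}
If $\omega$ is holomorphic, then
\[
\sum_{j=1}^nQ(w_j,w_j)=-2(c+H^2)\int_M|W|^2\,dM.
\]
\end{lemma}

\begin{proof}
Since $f_\zb=0$, formula \eqref{hopf} gives $W_\zb=2f\rho^{-1}qN$. Hence
\[
4\rho^{-1}|W_\zb|^2=16\rho^{-3}|f|^2|q|^2=(\|A\|^2-2H^2)|W|^2 .
\]
By \eqref{stokes}, the integral of the left side is
$\sum_j\int_M|\nabla w_j|^2\,dM$. Now subtract $\int_M(\|A\|^2+2c)|W|^2\,dM$.
\end{proof}

\begin{lemma}\label{mean}
If $\omega$ is holomorphic, then $\int_Mw_j\,dM=0$ for every $j$.
\end{lemma}

\begin{proof}
As $\omega$ is closed, $W\,dM=-i\,d(\psi\,\omega)$ is exact.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{ind}}

Suppose that $k=\indw(M)$ satisfies $nk<g$. Let $\phi_1,\dots,\phi_k$ be a
basis of a subspace $V\subset\mathcal F$ on which $Q$ is negative definite. The
equations
\[
Q(w_j,\phi_\ell)=0,\qquad 1\le j\le n,\quad 1\le\ell\le k,
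\]
are $nk$ complex linear conditions on the $g$-dimensional space of holomorphic
$1$-forms, so they have a solution $\omega\ne0$. By Lemma \ref{energy}, the
real or imaginary part $u$ of some $w_j$ satisfies $Q(u,u)<0$. This function is
$Q$-orthogonal to $V$, and it lies in $\mathcal F$ by Lemma \ref{mean}. Hence
$Q$ is negative definite on the $(k+1)$-dimensional subspace $V\oplus\R u$ of
$\mathcal F$, a contradiction. Therefore $k\ge g/n=g/(3+c)$. \qed

\subsection{Proof of Theorem \ref{esp}}

Let $\eta$ be a real $1$-form. Then $\omega=\eta+i\star\eta$ has type $(1,0)$,
and
\[
|W|^2=2|\eta|^2,\qquad
4\rho^{-2}|f_\zb|^2=|d\omega|^2=|d\eta|^2+|\delta\eta|^2 .
\]
Now \eqref{hopf} gives $W_\zb=2\rho^{-1}(f_\zb\,\psi_\zb+fqN)$, and the two
summands are orthogonal. So in the proof of Lemma \ref{energy} the quantity
$4\rho^{-1}|W_\zb|^2$ acquires the extra term $8\rho^{-2}|f_\zb|^2$, and we
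obtain
\begin{equation}\label{general}
\sum_{j=1}^nQ(w_j,w_j)
=\int_M2\bigl(|d\eta|^2+|\delta\eta|^2\bigr)-2(c+H^2)|W|^2\;dM.
\end{equation}
Since $m>2n(\alpha-1)$, the span of the first $m$ eigenforms of the Hodge
Laplacian contains some $\eta\ne0$ for which the real and imaginary parts of
all the $w_j$ are $L^2$-orthogonal to the first $\alpha-1$ eigenfunctions of
$J$. For this $\eta$, the left side of \eqref{general} is at least
$\lambda^J_\alpha\int_M|W|^2\,dM$, and the right side is at most
$\bigl(\lambda^\Delta_m-2(c+H^2)\bigr)\int_M|W|^2\,dM$. Dividing by
$\int_M|W|^2\,dM>0$ gives the result. \qed

\end{document}
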